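\documentclass[reqno]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb, parskip, fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\aq}[3]{\left(#1;#2\right)_{#3}}
\newcommand{\Nb}{\overline{N}}
\newcommand{\Ntwo}{\overline{N2}}
\newcommand{\NN}{\overline{NN}}
\newcommand{\Rb}{\overline{R}}
\newcommand{\Rtwo}{\overline{R2}}
\newcommand{\RR}{\overline{RR}}

\title{Unimodality of Ranks for Overpartitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Overpartitions; overpartition pairs; Dyson rank; $M_2$-rank; unimodality; Stanton's conjecture.}
\subjclass[2020]{Primary 05A17, 05A20, 11P81, 11P83}

\allowdisplaybreaks
\begin{document}

\begin{abstract}
Xiong and Zang \cite{XZ} showed that, for $m\ge0$, the number of overpartitions of $n$ with rank $m$ is at least the number with rank $m+2$. This holds for both the Dyson rank and the $M_2$-rank. For ordinary partitions, Bringmann, Man, and Rolen \cite{BMR} compared consecutive ranks and so proved a conjecture of Stanton. We give the complete comparison of consecutive ranks for the Dyson rank of an overpartition, the $M_2$-rank of an overpartition, and the rank of an overpartition pair. The last two are unimodal for every $n$. For the first, the inequality fails exactly when $n=m+2$ or $(m,n)$ is $(0,4)$ or $(0,8)$. We find all cases of equality, and we deduce the analogue of Stanton's conjecture for the modulo $3$ congruence for overpartition pairs. The proofs rest on the Clebsch--Gordan rule and need no asymptotic estimates or machine calculation.
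\end{abstract}

\maketitle

\section{Introduction}

This article concerns the shape of the distribution of rank statistics. The rank of a partition, due to Dyson \cite{Dyson}, is obtained by subtracting the number of parts from the largest part. We write $N(m,n)$ for the number of partitions of $n$ with rank $m$. Conjugation shows $N(-m,n)=N(m,n)$, so it is enough to look at $m\ge0$. Chan and Mao \cite{CM} proved that $N(m,n)\ge N(m+2,n)$ for all $m,n\ge0$. Comparing ranks of opposite parity is more delicate. This was done by Bringmann, Man, and Rolen \cite{BMR}, who used analytic estimates to obtain the following.

\begin{theorem}\label{TheoremBMR}
For $n\ge39$ and $0\le m\le n-3$ we have
\begin{align}
	N(m,n)\ge N(m+1,n).
\end{align}
\end{theorem}

The corresponding result for the crank is due to Ji and Zang \cite{JZ}, and that for the spt-crank is due to Chen, Ji, and Zang \cite{CJZ}. For recent work on log-concavity of the rank and crank, see \cite{MS,MSZ}.

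One reason for interest in these inequalities is a conjecture of Stanton. A statistic explains a congruence modulo a prime $\ell$ when its generating polynomial is divisible by $1+z+\dots+z^{\ell-1}$. Stanton conjectured that, after slight modifications of the rank and crank, the quotients have nonnegative coefficients. Bringmann, Gomez, Rolen, and Tripp \cite{BGRT} showed that such statements follow from unimodality.

An overpartition is a partition together with a choice, for each part size that appears, of whether to overline one part of that size. In \cite{Lovejoy1} Lovejoy studied the Dyson rank of an overpartition, which is the rank of the underlying partition. In \cite{Lovejoy2} he introduced the $M_2$-rank of an overpartition. We let $\Nb(m,n)$ and $\Ntwo(m,n)$ count the overpartitions of $n$ with Dyson rank $m$ and with $M_2$-rank $m$, respectively. Xiong and Zang \cite{XZ} established the analogues of the inequality of Chan and Mao.

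\begin{theorem}\label{TheoremXZ}
For $m,n\ge0$ we have
\begin{align}
	\Nb(m,n)&\ge\Nb(m+2,n),\\
	\Ntwo(m,n)&\ge\Ntwo(m+2,n).
\end{align}
\end{theorem}

One cannot simply replace $m+2$ by $m+1$ here. The partitions $4$, $3+1$, $2+2$, $2+1+1$, and $1+1+1+1$ have ranks $3$, $1$, $0$, $-1$, and $-3$, and they can be overlined in $2$, $4$, $2$, $4$, and $2$ ways. Thus
$$
\begin{array}{c|ccccccc}
	m&-3&-2&-1&0&1&2&3\\ \hline
	\Nb(m,4)&2&0&4&2&4&0&2
\end{array}
$$
so that $\Nb(0,4)<\Nb(1,4)$ and $\Nb(2,4)<\Nb(3,4)$. To our knowledge the analogue of Theorem \ref{TheoremBMR} for overpartitions has remained open. We will determine the sign of $\Nb(m,n)-\Nb(m+1,n)$ in every case. Both counts are zero when $1\le n\le m$, so we assume $n>m$.

\begin{theorem}\label{TheoremDyson}
For $n>m\ge0$ we have
\begin{align}
	\Nb(m,n)>\Nb(m+1,n),
\end{align}
with exactly the following exceptions.
\begin{enumerate}
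\item[(i)] If $n=m+2$, or if $(m,n)$ is $(0,4)$ or $(0,8)$, then $\Nb(m,n)<\Nb(m+1,n)$.
\item[(ii)] If $n=m+4$ with $m\ge1$, or if $(m,n)$ is $(0,5)$, $(0,14)$, or $(1,7)$, then $\Nb(m,n)=\Nb(m+1,n)$.
\end{enumerate}
\end{theorem}

For the $M_2$-rank there are no exceptions. Here $\Ntwo(m,n)=0$ when $1\le n\le 2m$.

\begin{theorem}\label{TheoremM2}
For $m\ge0$ and $n>2m$ we have
\begin{align}
	\Ntwo(m,n)>\Ntwo(m+1,n).
\end{align}
\end{theorem}

An overpartition pair of $n$ is an ordered pair of overpartitions whose parts together sum to $n$. In \cite{BL} Bringmann and Lovejoy defined a rank for these pairs. They showed that its residue modulo $3$ splits the pairs of $3n+2$ into three classes of the same size. We let $\NN(m,n)$ count the overpartition pairs of $n$ with rank $m$. This is zero when $1\le n\le m$.

\begin{theorem}\label{TheoremPairs}
For $n>m\ge0$ we have
\begin{align}
	\NN(m,n)\ge\NN(m+1,n),
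\end{align}
with equality if and only if $n=m+2$ or $(m,n)=(0,4)$.
\end{theorem}

From this we obtain the analogue of Stanton's conjecture for overpartition pairs. The rank needs no modification.

\begin{corollary}\label{CorollaryStanton}
For $n\ge0$ the quotient
\begin{align}
	\frac{1}{z^{-1}+1+z}\sum_{m=-\infty}^\infty\NN(m,3n+2)z^m
\end{align}
is a Laurent polynomial with nonnegative integer coefficients.
\end{corollary}

In Section 2 we write all three generating functions in terms of one sequence of products and state the properties of these products that we need. An outline of the proofs closes that section.

\section{Statement of Results and Preliminaries}

We use the notation
\begin{align}
	\aq{a}{q}{k}&=\prod_{j=0}^{k-1}(1-aq^j),&
	\aq{a,b}{q}{k}&=\aq{a}{q}{k}\aq{b}{q}{k}.
\end{align}
For power series $f$ and $g$ in $q$, we write $f\succeq g$ when $f-g$ has nonnegative coefficients.

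The three ranks enter the proofs of the theorems only through their generating functions. By \cite{Lovejoy1}, \cite{Lovejoy2}, and \cite{BL}, respectively, these are
\begin{align}
	\label{GenDyson}
	\Rb(z,q)&=\sum_{n=0}^\infty\sum_{m=-\infty}^\infty\Nb(m,n)z^mq^n
	=\sum_{k=0}^\infty\frac{\aq{-1}{q}{k}q^{k(k+1)/2}}{\aq{zq,z^{-1}q}{q}{k}},\\
	\label{GenM2}
	\Rtwo(z,q)&=\sum_{n=0}^\infty\sum_{m=-\infty}^\infty\Ntwo(m,n)z^mq^n
	=\sum_{k=0}^\infty\frac{\aq{-1}{q}{2k}q^{k}}{\aq{zq^2,z^{-1}q^2}{q^2}{k}},\\
	\label{GenPairs}
	\RR(z,q)&=\sum_{n=0}^\infty\sum_{m=-\infty}^\infty\NN(m,n)z^mq^n
	=\sum_{k=0}^\infty\frac{\aq{-1,-1}{q}{k}q^{k}}{\aq{zq,z^{-1}q}{q}{k}}.
\end{align}
For $k\ge1$ we set
\begin{align}
	B_k(z,q)=\frac{\aq{-q}{q}{k-1}}{\aq{zq,z^{-1}q}{q}{k}}.
\end{align}
Since $\aq{-1}{q}{k}=2\aq{-q}{q}{k-1}$ and $\aq{-1}{q}{2k}=2\aq{-q}{q^2}{k}\aq{-q^2}{q^2}{k-1}$, we have
\begin{align}
	\label{DysonB}
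	\Rb(z,q)&=1+2\sum_{k=1}^\infty q^{k(k+1)/2}B_k(z,q),\\
	\label{M2B}
	\Rtwo(z,q)&=1+2\sum_{k=1}^\infty q^k\aq{-q}{q^2}{k}B_k(z,q^2),\\
	\label{PairsB}
	\RR(z,q)&=1+4\sum_{k=1}^\infty q^k\aq{-q}{q}{k-1}B_k(z,q).
\end{align}

Suppose $F=\sum_{m,n}f(m,n)z^mq^n$ is a power series in $q$ whose coefficients are Laurent polynomials invariant under $z\mapsto z^{-1}$. For $m\ge0$ we define
\begin{align}
	\Delta_mF&=\sum_{n=0}^\infty\bigl(f(m,n)-f(m+1,n)\bigr)q^n,&
	\chi_m&=z^{-m}+z^{-m+1}+\dots+z^m.
\end{align}
Then $F=\sum_{m\ge0}\chi_m\Delta_mF$, and this is the only expansion of $F$ in the $\chi_m$. We call $F$ \emph{unimodal} if $\Delta_mF\succeq0$ for all $m\ge0$.

The coefficient of $z^m$ in $B_k(z,q)$ is $q^m+O(q^{m+1})$ for $m\ge0$, and so
\begin{align}\label{Leading}
	\Delta_mB_k(z,q)=q^m+O(q^{m+1}).
\end{align}
The main point is that only the first two products can fail to be unimodal.

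\begin{theorem}\label{TheoremProducts}
For $k\ge3$ the series $B_k(z,q)$ is unimodal.
\end{theorem}

To handle $B_1$ and $B_2$ we need explicit information about the first three products. We define $s(i)$ by
\begin{align}\label{Defs}
	\sum_{i=0}^\infty s(i)q^i=\frac{1}{(1+q^2)(1-q^3)}
	=\frac{1-q^2+q^3+q^4-q^5+q^7}{1-q^{12}},
\end{align}
and we define $u_m(i)$ and $v_m(i)$ by
\begin{align}
	\Delta_mB_2(z,q)&=\sum_{i=0}^\infty u_m(i)q^{m+i},&
	\Delta_mB_3(z,q)&=\sum_{i=0}^\infty v_m(i)q^{m+i}.
\end{align}
All three sequences are taken to be zero for $i<0$. By (\ref{Leading}), $u_m(0)=v_m(0)=1$.

\begin{theorem}\label{TheoremFirstTwo}
For $m\ge0$ we have
\begin{align}
	\label{EqB1}
	\Delta_mB_1(z,q)&=\frac{q^m}{1+q},\\
	\label{EqB2}
	u_m(i)&=s(i-m)+\#\{l: 0\le l\le\min(i,m-1),\ l\equiv i\!\!\pmod 3\}.
\end{align}
In particular $u_0(i)=s(i)$. Furthermore $u_m(i)\ge0$ for all $i$ when $m\ge1$.
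\end{theorem}

\begin{theorem}\label{TheoremThird}
We have
\begin{align}
	\label{Eqv0}
	\sum_{i=0}^\infty v_0(i)q^i&=\frac{1+q^6}{(1-q^4)(1-q^5)(1-q^6)},\\
	\label{Eqv1}
	\sum_{i=0}^\infty v_1(i)q^i&=\frac{1+q+q^2}{(1-q^2)(1-q^5)(1-q^6)},
\end{align}
and $v_{m+1}(i)\ge v_m(i)$ for all $m,i\ge0$. In particular, if $m\ge1$, then $v_m(i)\ge1$ for all $i\ge0$ and $v_m(i)\ge2$ for all even $i\ge2$.
\end{theorem}

We prove Theorems \ref{TheoremProducts}, \ref{TheoremFirstTwo}, and \ref{TheoremThird} in Section 3. In Section 4 we insert them into (\ref{DysonB}), (\ref{M2B}), and (\ref{PairsB}) to obtain the results of the introduction. Section 5 contains remarks on the scope of the method.

\section{Proofs of Theorems \ref{TheoremProducts}, \ref{TheoremFirstTwo}, \ref{TheoremThird}}

The polynomials $\chi_m$ are the irreducible characters of $SO(3)$. Using such characters to prove unimodality is a classical device, for which we refer to Stanley's survey \cite{Stanley}. We need only the Clebsch--Gordan rule,
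\begin{align}\label{CG}
	\chi_i\chi_j=\sum_{m=|i-j|}^{i+j}\chi_m.
\end{align}
To check it, note that for $|l|\le i+j$ the coefficient of $z^l$ on either side is $\min(2i+1,2j+1,i+j+1-|l|)$. By (\ref{CG}), a product of unimodal series is unimodal.

With $x$ a positive power of $q$, we set
\begin{align}
	U(x)=\frac{1+x}{(1-zx)(1-z^{-1}x)}.
\end{align}
The coefficient of $x^j$ in $1/((1-zx)(1-z^{-1}x))$ is $z^{-j}+z^{-j+2}+\dots+z^j$. The factor $1+x$ supplies the missing powers of $z$, so that
\begin{align}\label{UExpansion}
	U(x)=\sum_{j=0}^\infty\chi_jx^j.
\end{align}
Thus $U(x)$ is unimodal. Moreover
\begin{align}\label{BasU}
	B_k(z,q)=\frac{U(q)U(q^2)\cdots U(q^k)}{1+q^k}.
\end{align}
The only source of negative signs is the denominator $1+q^k$, and the next identity lets us absorb it.

\begin{proposition}\label{PropositionTwoFactors}
Let $x$ and $y$ be positive powers of $q$. Let $h_m(x,y)=\sum_{i=0}^mx^iy^{m-i}$, with $h_{-1}(x,y)=0$. Then for $m\ge0$,
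\begin{align}\label{TwoFactors}
	\Delta_m\bigl(U(x)U(y)\bigr)=\frac{h_m(x,y)+xy\,h_{m-1}(x,y)}{1-xy}.
\end{align}
\end{proposition}

\begin{proof}
By (\ref{CG}) and (\ref{UExpansion}), the left side is the sum of $x^iy^j$ over the pairs of nonnegative integers with
\begin{align*}
	|i-j|\le m\le i+j.
\end{align*}
This set of pairs is closed under adding $(1,1)$. If a pair in the set has $i+j\ge m+2$, then $i,j\ge1$ and $(i-1,j-1)$ is also in the set. Hence each pair comes from exactly one pair with $i+j\in\{m,m+1\}$ by adding a nonnegative multiple of $(1,1)$. This gives the denominator $1-xy$.

Every pair with $i+j=m$ is in the set, and these pairs contribute $h_m(x,y)$. A pair with $i+j=m+1$ is in the set exactly when $i,j\ge1$, and these pairs contribute $xy\,h_{m-1}(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremProducts}]
Since $k\ge3$, the series $U(q)$ and $U(q^{k-1})$ are two different factors in the numerator of (\ref{BasU}). We apply Proposition \ref{PropositionTwoFactors} with $x=q$ and $y=q^{k-1}$, so that $xy=q^k$. This gives
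\begin{align}\label{Absorb}
	\Delta_m\left(\frac{U(q)U(q^{k-1})}{1+q^k}\right)
	=\frac{h_m(q,q^{k-1})+q^kh_{m-1}(q,q^{k-1})}{1-q^{2k}}\succeq0.
\end{align}
The remaining factors $U(q^j)$ are unimodal, and so $B_k(z,q)$ is a product of unimodal series.
\end{proof}

For the other two proofs we write $[m]=1+q+\dots+q^{m-1}$, with $[0]=0$, and
\begin{align}\label{Defc}
	c_m=h_m(q,q^2)+q^3h_{m-1}(q,q^2)=q^m\bigl([m+1]+q^2[m]\bigr).
\end{align}

\begin{proof}[Proof of Theorem \ref{TheoremFirstTwo}]
Equation (\ref{EqB1}) is immediate from (\ref{UExpansion}) and (\ref{BasU}). Next we note that $[m+1]+q^2[m]=(1+q^2)[m]+q^m$. By (\ref{BasU}) and (\ref{TwoFactors}),
\begin{align*}
	\Delta_mB_2(z,q)=\frac{c_m}{(1+q^2)(1-q^3)}
	=q^m\left(\frac{[m]}{1-q^3}+\frac{q^m}{(1+q^2)(1-q^3)}\right),
\end{align*}
which is (\ref{EqB2}).

Suppose now that $m\ge1$ and $s(i-m)<0$. By (\ref{Defs}) we then have $s(i-m)=-1$, $i>m$, and $i-m\equiv2\pmod3$. So $l=m-1$ is counted in (\ref{EqB2}), and $u_m(i)\ge0$.
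\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremThird}]
By (\ref{BasU}) and the case $k=3$ of (\ref{Absorb}),
\begin{align*}
	B_3(z,q)=\frac{1}{1-q^6}\left(\sum_{j=0}^\infty c_j\chi_j\right)\left(\sum_{i=0}^\infty q^{3i}\chi_i\right).
\end{align*}
With (\ref{CG}) this gives
\begin{align}\label{B3Sum}
	(1-q^6)\Delta_mB_3(z,q)=\sum_{\substack{i,j\ge0\\|i-j|\le m\le i+j}}c_jq^{3i}.
\end{align}
From the definition of $h_j$ we have $\sum_{j\ge0}c_jw^j=(1+q^3w)/((1-qw)(1-q^2w))$, and so
\begin{align*}
	C:=\sum_{j=0}^\infty c_jq^{3j}=\frac{1+q^6}{(1-q^4)(1-q^5)}.
\end{align*}
For $m=0$ the sum in (\ref{B3Sum}) runs over $i=j$ and equals $C$. This proves (\ref{Eqv0}).

For $m=1$ the sum runs over $(i,j)=(1,0)$ and over $i\in\{j-1,j,j+1\}$ with $j\ge1$. It therefore equals
\begin{align*}
	q^3+(q^{-3}+1+q^3)(C-1)
	&=q^3+\frac{(q^{-3}+1+q^3)(q^4+q^5+q^6-q^9)}{(1-q^4)(1-q^5)}\\
	&=\frac{q+q^2+2q^3+q^4+q^5}{(1-q^4)(1-q^5)}\\
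	&=\frac{q(1+q+q^2)}{(1-q^2)(1-q^5)}.
\end{align*}
This proves (\ref{Eqv1}).

If $(i,j)$ appears in (\ref{B3Sum}) for $m$, then $(i,j+1)$ appears for $m+1$. By (\ref{Defc}) we have $c_{j+1}\succeq qc_j\succeq0$. Hence $\Delta_{m+1}B_3\succeq q\Delta_mB_3$, which says that $v_{m+1}(i)\ge v_m(i)$. Finally, for $m\ge1$ we have
\begin{align*}
	\sum_{i=0}^\infty v_m(i)q^i\succeq\sum_{i=0}^\infty v_1(i)q^i\succeq\frac{1+q+q^2}{1-q^2}=1+q+2q^2+q^3+2q^4+\cdots,
\end{align*}
which gives the last assertion.
\end{proof}

\section{Proofs of Theorems \ref{TheoremDyson}, \ref{TheoremM2}, \ref{TheoremPairs} and Corollary \ref{CorollaryStanton}}

In each of the three theorems we evaluate the first few summands exactly and bound the others from below by Theorem \ref{TheoremProducts}. The following values are read off from (\ref{Defs}) and (\ref{Eqv0}).
\begin{align}\label{Table}
\begin{array}{c|rrrrrrrrrrrrrrrrrr}
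	i&0&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16&17\\ \hline
	s(i)&1&0&-1&1&1&-1&0&1&0&0&0&0&1&0&-1&1&1&-1\\
	v_0(i)&1&0&0&0&1&1&2&0&1&1&3&2&3&1&3&3&5&3
\end{array}
\end{align}
The factor $1/(1-q^4)$ in (\ref{Eqv0}) shows that $v_0(i+4)\ge v_0(i)$, and so
\begin{align}\label{v0Bound}
	v_0(i)\ge3\qquad\mbox{for } i\ge14.
\end{align}
By (\ref{Defs}) and Theorem \ref{TheoremFirstTwo}, for all $m\ge0$ and all $i$ we have
\begin{align}\label{uBounds}
	u_m(i)&\ge-1,& u_m(i)+u_m(i-1)&\ge-1,& u_m(i)+u_m(i-2)&\ge0.
\end{align}

\begin{proof}[Proof of Theorem \ref{TheoremDyson}]
We write $n=m+e$ with $e\ge1$, and we set
\begin{align}
	d_m(e)&=\tfrac12\bigl(\Nb(m,n)-\Nb(m+1,n)\bigr),\\
	L_m(e)&=(-1)^{e-1}+u_m(e-3)+v_m(e-6).
\end{align}
By (\ref{DysonB}), $d_m(e)$ is the coefficient of $q^n$ in $\sum_{k\ge1}q^{k(k+1)/2}\Delta_mB_k(z,q)$. The terms with $k\le3$ contribute $L_m(e)$. The terms with $k\ge4$ have nonnegative coefficients by Theorem \ref{TheoremProducts}, and they are $O(q^{m+10})$ by (\ref{Leading}). Thus
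\begin{align}\label{DysonLower}
	d_m(e)\ge L_m(e),\qquad\mbox{with equality for } e\le9.
\end{align}

First suppose $m\ge1$. If $e$ is odd, then $L_m(e)\ge1$ because $u_m$ and $v_m$ are nonnegative. If $e$ is even and $e\ge8$, then $v_m(e-6)\ge2$ by Theorem \ref{TheoremThird}, and again $L_m(e)\ge1$. In the three remaining cases (\ref{DysonLower}) gives
\begin{align*}
	d_m(2)&=-1,& d_m(4)&=u_m(1)-1,& d_m(6)&=u_m(3).
\end{align*}
By (\ref{EqB2}) we have $u_m(1)=1$ for all $m\ge1$, so that $d_m(4)=0$. Also $u_1(3)=s(2)+1=0$, while for $m\ge2$ we have $u_m(3)\ge s(3-m)+1\ge1$. This proves the theorem for $m\ge1$.

Now suppose $m=0$, so that $e=n$ and $L_0(n)=(-1)^{n-1}+s(n-3)+v_0(n-6)$. For $n\ge20$ we have $L_0(n)\ge-1-1+3=1$ by (\ref{v0Bound}). For smaller $n$, (\ref{Table}) gives
$$
\begin{array}{c|rrrrrrrrrrrrrrrrrrr}
	n&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16&17&18&19\\ \hline
	L_0(n)&1&-1&2&-1&0&1&2&-2&1&1&2&1&1&0&3&2&2&3&3
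\end{array}
$$
With (\ref{DysonLower}) this determines the sign of $d_0(n)$ for every $n$ other than $14$.

For $n=14$ the terms with $k\ge5$ do not contribute, and so $d_0(14)$ is the coefficient of $q^4$ in $\Delta_0B_4(z,q)$. We have
\begin{align*}
	B_4(z,q)=\frac{(1+q^3)B_3(z,q)}{(1-zq^4)(1-z^{-1}q^4)}
	=(1+q^3)B_3(z,q)+(\chi_1-\chi_0)q^4+O(q^5).
\end{align*}
Hence $d_0(14)=v_0(4)+v_0(1)-1=0$, which completes the proof.
\end{proof}

\begin{example}[$n=8$]
For $m=0,1,\dots,7$ the values of $d_m(8-m)$ given by (\ref{DysonLower}) are $-2$, $3$, $1$, $2$, $0$, $2$, $-1$, $1$. Summing from the right and doubling, we find
$$
\begin{array}{c|cccccccc}
	m&0&1&2&3&4&5&6&7\\ \hline
	\Nb(m,8)&12&16&10&8&4&4&0&2
\end{array}
$$
Together with the negative ranks, this accounts for all $100$ overpartitions of $8$. It is the last case in which rank $1$ is more common than rank $0$.
\end{example}

\begin{proof}[Proof of Theorem \ref{TheoremM2}]
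By Theorem \ref{TheoremProducts} and (\ref{Leading}), for $k\ge3$ we have
\begin{align*}
	\aq{-q}{q^2}{k}\Delta_mB_k(z,q^2)\succeq(1+q)(1+q^3)q^{2m}.
\end{align*}
We write $n=2m+e$ with $e\ge1$. By (\ref{M2B}), the number $\frac12(\Ntwo(m,n)-\Ntwo(m+1,n))$ is at least the coefficient of $q^e$ in
\begin{align}\label{M2Lower}
	\frac{q+q^2}{1+q^2}
	+(q^2+q^3+q^5+q^6)\sum_{i=0}^\infty u_m(i)q^{2i}
	+\frac{q^3+q^4+q^6+q^7}{1-q}.
\end{align}
Let $a_1(e)$, $a_2(e)$, and $a_3(e)$ be the coefficients of $q^e$ in these three terms.

We have $a_1(e)=1$ for $e\equiv1,2\pmod4$, and $a_1(e)=-1$ otherwise. Next,
\begin{align*}
	a_2(2i+2)&=u_m(i)+u_m(i-2),& a_2(2i+3)&=u_m(i)+u_m(i-1).
\end{align*}
So $a_2(1)=0$ and $a_2(3)=1$. By (\ref{uBounds}), $a_2(e)\ge0$ for even $e$ and $a_2(e)\ge-1$ for odd $e$. Lastly $a_3(1),\dots,a_3(5)$ are $0$, $0$, $1$, $2$, $2$, and $a_3(e)\ge3$ for $e\ge6$.

For $e=1,\dots,5$ the sum $a_1(e)+a_2(e)+a_3(e)$ is therefore at least $1$, $1$, $1$, $1$, $2$, respectively. For $e\ge6$ it is at least $-1-1+3=1$. The theorem follows.
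\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremPairs}]
We write $n=m+e$ with $e\ge1$, and we set
\begin{align}
	w_m(i)=v_m(i)+v_m(i-1)+v_m(i-2)+v_m(i-3).
\end{align}
Let $\delta(e)$ be $1$ if $e\ge4$ and $0$ otherwise. By Theorem \ref{TheoremProducts} and (\ref{Leading}), for $k\ge4$ the series $q^k\aq{-q}{q}{k-1}\Delta_mB_k(z,q)$ has nonnegative coefficients and leading term $q^{m+k}$. So (\ref{PairsB}) gives
\begin{align}\label{PairsLower}
	\tfrac14\bigl(\NN(m,n)-\NN(m+1,n)\bigr)
	\ge(-1)^{e-1}+u_m(e-2)+u_m(e-3)+w_m(e-3)+\delta(e),
\end{align}
with equality for $e\le4$. For every $m$, the right side is $1$ when $e=1$ and is $0$ when $e=2$.

Suppose $m\ge1$ and $e\ge3$. Then $u_m$ is nonnegative, $w_m(e-3)\ge1$, and $(-1)^{e-1}+\delta(e)\ge0$. So the right side of (\ref{PairsLower}) is positive.

Suppose $m=0$. By (\ref{Eqv0}),
\begin{align*}
	\sum_{i=0}^\infty w_0(i)q^i=\frac{1+q^6}{(1-q)(1-q^5)(1-q^6)},
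\end{align*}
so that $w_0(i)=1$ for $0\le i\le4$ and $w_0(i)\ge2$ for $i\ge5$. By (\ref{Table}), for $e=3,4,5,6,7$ the right side of (\ref{PairsLower}) is $3$, $0$, $3$, $3$, $3$. For $e\ge8$ it is at least $-1-1+2+1=1$, by (\ref{uBounds}). Since (\ref{PairsLower}) is an equality at $e=2$ and $e=4$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorollaryStanton}]
The passage from unimodality to nonnegativity follows \cite{BGRT}. By the theorem of Bringmann and Lovejoy \cite{BL} quoted in the introduction, $\sum_m\NN(m,3n+2)z^m$ vanishes at the primitive third roots of unity. Hence the quotient is a Laurent polynomial $\sum_jb(j)z^j$ with integer coefficients, and $b(-j)=b(j)$.

We have $\NN(m,3n+2)=b(m-1)+b(m)+b(m+1)$, and so
\begin{align*}
	b(j)-b(j+3)=\NN(j+1,3n+2)-\NN(j+2,3n+2).
\end{align*}
For $j\ge0$ the right side is nonnegative. This is by Theorem \ref{TheoremPairs} when $j+1<3n+2$, and both counts are zero otherwise. Since $b(j)=0$ for large $j$, we conclude that $b(j)\ge0$ for all $j$.
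\end{proof}

\begin{example}[$3n+2=5$]
There are $168$ overpartition pairs of $5$. For $m=0,1,2,3,4$ the values of $\NN(m,5)$ are $48$, $32$, $20$, $4$, $4$. We have
\begin{align*}
	\sum_{m=-4}^4\NN(m,5)z^m=(z^{-1}+1+z)\left(4z^{-3}+16z^{-1}+16+16z+4z^3\right).
\end{align*}
So the quotient in Corollary \ref{CorollaryStanton} need not be unimodal.
\end{example}

\section{Remarks}

The condition $k\ge3$ in Theorem \ref{TheoremProducts} cannot be relaxed. By Theorem \ref{TheoremFirstTwo}, both $\Delta_0B_1$ and $\Delta_0B_2$ have infinitely many negative coefficients. However, these coefficients are bounded, which is why a few further summands are enough to cancel them.

Proposition \ref{PropositionTwoFactors} has a geometric reading. The series $U(x)$ is the graded $SO(3)$-character of the polynomial functions on the cone of null vectors in $\mathbb{C}^3$. On a product of two such cones, the inner product of the two vectors is an invariant function, and it accounts for the factor $1/(1-xy)$. In Theorem \ref{TheoremProducts} we use the inner product of the vectors of degrees $1$ and $k-1$.

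The argument depends on the factor $\aq{-q}{q}{k-1}$, which comes from the overlined parts. It does not give a new proof of Theorem \ref{TheoremBMR}. Nor does it apply to the $M_2$-rank of partitions without repeated odd parts, whose generating function \cite{LO} is
\begin{align}
	\sum_{k=0}^\infty\frac{\aq{-q}{q^2}{k}q^{k^2}}{\aq{zq^2,z^{-1}q^2}{q^2}{k}}.
\end{align}
Here the numerator contains the factors $1+q^{2j-1}$, while (\ref{UExpansion}) calls for $1+q^{2j}$. We have also not addressed whether the log-concavity results of \cite{MS,MSZ} have analogues for the three ranks considered here.

\end{document}
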